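# Exact Results for Finite Temperature Resonant Magnetotunneling through a Double-Barrier Heterostructure

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tunneling through a double-barrier structure in a magnetic field parallel to the current, when the two lowest Landau levels of the well are resonantly coupled, with strength $g$, by thermal LO phonons. Earlier treatments summed selected diagrams. Here all resonant diagrams are kept with their magnetic phases, for an arbitrary well profile. The elastic peak of the absorption spectrum has exactly the weight $1-\nu^2$, where $\nu^2=e^{-\hbar\omega_0/k_BT}$. At resonance its inelastic wings are the emission spectrum multiplied by $\nu^2$. At low temperature the wings are not broad: they form a doublet of intrinsic width at most $g\,e^{-\mathrm{const}/\nu}$, with a comb of weak satellites. At every nonzero temperature they have Gaussian tails instead of edges, and the exponent is found in closed form. At high temperature they approach the spectrum of a static disorder problem, with an explicit error bound.

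## I. Introduction

LO phonons produce replicas of the resonant peak in the current through a double-barrier structure [1]. When a single level of the well is coupled to them, the transmission can be found exactly [2]. A magnetic field along the current changes the problem, because phonons now connect different Landau levels. If the cyclotron frequency $\omega_c$ equals the phonon frequency $\omega_0$, two levels hybridize into a magnetopolaron. At zero temperature only one phonon takes part, and the result is a sharp doublet [3], seen in tunneling as an anticrossing [4].

At finite temperature any number of thermal phonons can be absorbed and re-emitted resonantly, so perturbation theory fails. After a low-order study [5], Bø, Galperin and Chao (BGC) [6] summed an infinite family of diagrams self-consistently. They found that an electron entering the lowest level retains an elastic peak and acquires two broad wings. They attributed the contrast with the emission doublet to the random phases of thermal phonons; see also Ref. [7]. To our knowledge this remains the most complete treatment. It is uncontrolled, however, since it omits diagrams and gives crossed phonon lines the same weight as uncrossed ones.

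In this paper the same model is treated without either approximation. We reduce both spectra to one probability distribution $\mu$. We then determine its weight at the origin, its low-temperature structure, its tail and its high-temperature limit. The elastic peak found by BGC is confirmed, but their wings are not.

Several tools are borrowed. The counting of uncoupled states is an index argument in the manner of Witten [8]. We also use the Berezin–Lieb inequalities [9], Herman's subharmonicity trick [10] and Haldane's pseudopotentials [11]. Gaussian tails with a variational exponent are known for Landau levels in *static* Gaussian potentials [12]. Electron–phonon bound states are known from the zero-temperature theory [13], and our satellites are of that kind.

Section II defines the model and Sec. III expresses the transmission through $\mu$. The diagrams are summed in Sec. IV, and Sec. V derives bounds on the line shape. Section VI collects the results and Sec. VII contains remarks. Two calculations are left to the Appendices.

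## II. The model

We use the assumptions of Ref. [6]:

- The interfaces are ideal, and the well has one quasibound state $\chi(z)$.
- One electron is in the well, in Landau level $0$ or $1$, with energy $E_0$ or $E_1$.
- The phonons are dispersionless bulk modes, with Fröhlich coupling constant $M$.
- Only resonant vertices are kept: $0\to1$ with absorption and $1\to0$ with emission.
- The escape rates $\gamma_e,\gamma_c$ are constants, and $\gamma=\gamma_e+\gamma_c$.

Lengths are measured in units of the magnetic length $l$. The guiding centre obeys $[R_x,R_y]=i$, so the operators $U_q=e^{i\mathbf q\cdot\mathbf R}$ satisfy

$$U_qU_{q'}=e^{-i\,q\wedge q'/2}\,U_{q+q'},\qquad q\wedge q'=q_xq'_y-q_yq'_x. \tag{1}$$

Between the two levels, $e^{i\mathbf q\cdot\mathbf r}$ equals $(q/\sqrt2)e^{-q^2/4}U_q$ up to a phase. For each in-plane $\mathbf q$ only one combination $b_q$ of the modes with different $q_z$ is coupled. Let $\hat n$ be the phonon number and $\Pi_1$ the projector on level 1. Then

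$$\mathcal H=E_0+\hbar\omega_0(\hat n+\Pi_1)+h,\qquad h=\begin{pmatrix}0&gQ^\dagger\\ gQ&\Delta\end{pmatrix},\qquad Q=\sum_q\sqrt{w_q}\,U_qb_q, \tag{2}$$

where $\Delta=\hbar(\omega_c-\omega_0)$ and $\sum_qw_q=1$. The operator $\hat n+\Pi_1$ commutes with $h$.

We work with a finite grid of modes and take the continuum limit $\sum_qw_q\to\int d^2q\,w(q)$ at the end. Integration over $q_z$ gives

$$g^2w(q)=\frac{M^2}{16\pi^2l}\,qF(q)\,e^{-q^2/2},\qquad F(q)=\iint|\chi(z)|^2|\chi(z')|^2e^{-q|z-z'|}dz\,dz'. \tag{3}$$

In a *thin* well $F=1$, and our $g^2$ is the product $g^2A_{01}$ of Ref. [6]. In the *wide*-well limit $F\propto1/q$ and $w=e^{-q^2/2}/2\pi$.

The phonons are initially in the state $\rho\propto\nu^{2\hat n}$, where

$$\nu^2=e^{-\beta},\qquad \beta=\hbar\omega_0/k_BT,\qquad N=\nu^2/(1-\nu^2).$$

## III. Transmission probability

Let an electron of energy $\varepsilon$ enter level $n$. The case $n=0$ is the absorption channel and $n=1$ is the emission channel. Put $\xi=\varepsilon-E_0-n\hbar\omega_0$ and $\zeta=\xi+i\gamma/2$.

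For constant escape rates, the transmission amplitude is $\sqrt{\gamma_e\gamma_c}$ times a matrix element of the resolvent in the well [2]. Since $\hat n+\Pi_1$ is conserved, this resolvent is $(\zeta-h)^{-1}$. Summing over all final states and averaging over the phonons gives

$$T_n(\xi)=-\frac{2\gamma_e\gamma_c}{\gamma}\,\mathrm{Im}\,G_n,\qquad G_n=\langle(\zeta-h)^{-1}\rangle_n. \tag{4}$$

Thus $T_n$ is the spectral distribution of $h$, which we call the intrinsic spectrum, convolved with a Lorentzian of width $\gamma$. Block inversion yields

$$G_0=\Big\langle\frac{\zeta-\Delta}{\zeta(\zeta-\Delta)-g^2Q^\dagger Q}\Big\rangle,\qquad G_1=\Big\langle\frac{\zeta}{\zeta(\zeta-\Delta)-g^2QQ^\dagger}\Big\rangle. \tag{5}$$

We therefore need the thermal spectral distributions $\mu$ of $X=QQ^\dagger$ and $\mu'$ of $Q^\dagger Q$. They do not depend on $g$, $\Delta$ or $\gamma$.

## IV. Summation of diagrams

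### A. Moments

Apply Wick's theorem to $X^n$, pairing the $i$th $Q$ with the $\sigma(i)$th $Q^\dagger$. Each $U_q$ is then accompanied by $U_q^\dagger$, so by Eq. (1) their product is a pure phase. The average is thus independent of the guiding-centre state, and

$$m_n\equiv\int x^nd\mu=\sum_{\sigma\in S_n}(N+1)^{a(\sigma)}N^{n-a(\sigma)}W(\sigma),$$

$$W(\sigma)=\int\prod_id^2q_i\,w(q_i)\,\exp\Big(i\sum_{i<j}C_{ij}\,q_i\wedge q_j\Big). \tag{6}$$

Here $a(\sigma)$ counts the indices with $\sigma(i)\ge i$. The coefficient $C_{ij}$ is $\pm1$ if phonon lines $i$ and $j$ cross, and zero otherwise. In particular, $\mu$ has mean $N+1$ and variance $N(N+1)$. Since $|W|\le1$,

$$m_n\le n!\,(N+1)^n. \tag{7}$$

By Carleman's criterion the moments determine $\mu$. Convergence of moments then implies convergence of the averages of continuous functions of polynomial growth. This justifies the continuum limit and the following truncation.

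Let $P_d$ project on the lowest $d$ eigenstates of the oscillator $\mathbf R^2$. The commutator $[P_d,\mathbf q\cdot\mathbf R]$ has two nonzero singular values, both equal to $q\sqrt{d/2}$. Duhamel's formula therefore bounds the trace norm:

$$\|[P_d,U_q]\|_1\le q\sqrt{2d}. \tag{8}$$

Put $Q_d=P_dQP_d$. In each Wick term of $d^{-1}\mathrm{Tr}\,\rho\,(Q_dQ_d^\dagger)^n$, moving all projectors to the left costs $O(d^{-1/2})$. This quantity therefore tends to $m_n$ as $d\to\infty$, and the same argument applies to $Q_d^\dagger Q_d$. We may thus work with a finite matrix of annihilation operators.

### B. Detailed balance

Since $Q_d\rho=\nu^2\rho Q_d$, cyclicity of the trace gives

$$\mathrm{Tr}\,\rho(Q_d^\dagger Q_d)^n=\nu^2\,\mathrm{Tr}\,\rho(Q_dQ_d^\dagger)^n,\qquad n\ge1.$$

Both distributions are normalized, so

$$\mu'=(1-\nu^2)\,\delta_0+\nu^2\mu. \tag{9}$$

### C. First order in the phonon occupation

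Normal ordering gives

$$Z\equiv X-1=\sum_{q,q'}\sqrt{w_qw_{q'}}\;U_qU_{q'}^\dagger\,b_{q'}^\dagger b_q.$$

In $\langle Z^k\rangle$, the leftmost $b^\dagger$ and the rightmost $b$ must each enter a contraction equal to $N$. At first order in $N$ they are contracted with each other, and every other contraction is of the type $\langle bb^\dagger\rangle$. This forces the $b$ of factor $j$ to pair with the $b^\dagger$ of factor $j+1$.

With $q_{k+1}=q_1$, Eq. (1) gives $\prod_jU_{q_{j+1}}U_{q_j}^\dagger=\exp(-i\sum_jq_j\wedge q_{j+1})$. Hence, for $k\ge2$,

$$M_k\equiv\int(x-1)^kd\mu=N\,\mathrm{Tr}K^k+O(N^2),\qquad K(q,q')=\sqrt{w(q)}\;e^{-iq\wedge q'}\sqrt{w(q')}. \tag{10}$$

The kernel $K$ is Hermitian, and its eigenvalues obey $\sum_j\lambda_j^2=1$. A distribution of bounded support is determined by its moments, so Eq. (10) implies the weak convergence

$$N^{-1}(x-1)^2\,d\mu\;\longrightarrow\;\sum_j\lambda_j^2\,\delta_{1+\lambda_j}\qquad(N\to0). \tag{11}$$

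## V. Bounds on the line shape

### A. Comparison with static disorder

Replace the $b_q$ in $Q_d$ by complex numbers $z_q$, and put $Y(z)=Q_d(z)Q_d(z)^\dagger$. Let $\mu_{\rm cl}$ be the limiting mean eigenvalue distribution of $Y$ for independent Gaussians with $\overline{|z_q|^2}=1$. Its moments are $\sum_\sigma W(\sigma)$.

For every continuous convex $f$ of polynomial growth,

$$\int f(Nx)\,d\mu_{\rm cl}\le\int f\,d\mu',\qquad \int f\,d\mu\le\int f\big((N+1)x\big)\,d\mu_{\rm cl}. \tag{12}$$

We obtain these by the Berezin–Lieb method [9].

For the first inequality, write $\rho$ as a Gaussian mixture of coherent states $|z\rangle$ with variance $N$. Let $u$ be an eigenvector of $Q_d(z)^\dagger Q_d(z)$ with eigenvalue $y$. The operator $Q_d^\dagger Q_d$ has mean $y$ in the state $u\otimes|z\rangle$. By Jensen's inequality, $f(Q_d^\dagger Q_d)$ has mean at least $f(y)$ there. Summing over $u$ and averaging over $z$ gives the claim.

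For the second, antinormal ordering gives $Q_dQ_d^\dagger=\int dz\,Y(z)\otimes|z\rangle\langle z|$, with $dz=\prod_qd^2z_q/\pi$. Choose common eigenvectors $\phi_i$ of this operator and $\rho$, with eigenvalues $x_i$ and $\rho_i$. Jensen's inequality gives

$$f(x_i)\le\int dz\,\big\langle\phi_i\big|\,f(Y(z))\otimes|z\rangle\langle z|\,\big|\phi_i\big\rangle.$$

Multiply by $\rho_i$ and sum over $i$. The resulting weight $\langle z|\rho|z\rangle$ is a Gaussian of variance $N+1$, as required.

### B. Absence of further zero modes

We next show that

$$\mu(\{0\})=0. \tag{13}$$

Split $Q_d(z)=Q_<+Q_>$ into the modes with $q<s$ and the rest. For $\epsilon>0$, the Cauchy–Binet formula expresses

$$\det\big[(Q_<+tQ_>)(Q_<+tQ_>)^\dagger+\epsilon\big]$$

as a sum of squared moduli of polynomials in $t$. Its logarithm is therefore subharmonic, and its mean over $|t|=1$ is at least its value at $t=0$. The Gaussian law is invariant under $Q_>\to tQ_>$ when $|t|=1$.

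Let $\mu_s$ be the static distribution for $Q_<$ alone. Using Eq. (12) with $f=-\ln(x+\epsilon)$, and then subharmonicity, we get

$$\int\ln(x+\epsilon)\,d\mu\ge\int\ln[(N+1)x+\epsilon]\,d\mu_{\rm cl}\ge\int\ln[(N+1)x+\epsilon]\,d\mu_s.$$

Divide by $\ln\epsilon<0$ and let $\epsilon\to0$. Dominated convergence gives $\mu(\{0\})\le\mu_s(\{0\})$.

Finally let $s\to0$. The phases in Eq. (6) disappear, so $\mu_s$, rescaled to unit mean, has moments tending to $n!$. It converges to the exponential distribution, which gives zero weight to the closed set $\{0\}$. Hence $\mu_s(\{0\})\to0$, and Eq. (13) follows.

### C. Width at low temperature

For every integer $L\ge1$ and every $\delta>0$,

$$\mu\big(|x-1|>\delta\big)\le L^2\nu^2+106\,N(N+1)\,(3/4)^L\,\delta^{-2}. \tag{14}$$

The idea is that only about $L^2$ modes couple appreciably to a localized electron, and these are usually empty.

Take the electron in the oscillator ground state $e$, and write $P=P_L$, $\bar P=1-P$. For an orthonormal basis $\{f\}$ of modes we have $Q=\sum_fQ_fb_f$, where $Q_f=\sum_q\sqrt{w_q}f_qU_q$. Completeness gives $\sum_fQ_fQ_f^\dagger=1$.

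The linear map $f\mapsto PQ_fP$ has rank at most $L^2$. We can therefore choose the basis so that $PQ_fP=0$ for all but at most $L^2$ modes. Call these exceptional modes *inner* and the others *outer*. The probability that some inner mode is occupied is at most $L^2\nu^2$.

Condition on empty inner modes, so that the occupations are $n_f=0$ for inner and $n_f=N$ for outer modes. Wick's theorem gives

$$\langle Z^2\rangle=N^2\|\Omega e\|^2+N\sum_{f\,\rm out}\sum_{f'}(1+n_{f'})\|Q_fQ_{f'}^\dagger e\|^2,\qquad \Omega=\sum_{f\,\rm out}Q_fQ_f^\dagger.$$

Since $0\le\Omega\le1$ and $n_{f'}\le N$,

$$\langle Z^2\rangle\le N(N+1)\sum_{f\,\rm out}\Big[\|Q_f^\dagger e\|^2+\sum_{q'}w_{q'}\|Q_fU_{q'}^\dagger e\|^2\Big]. \tag{15}$$

For an outer mode, $Q_f=Q_f\bar P+\bar PQ_fP$. The triangle inequality and completeness give, for any vector $\psi$,

$$\Big(\sum_{f\,\rm out}\|Q_f\psi\|^2\Big)^{1/2}\le\|\bar P\psi\|+\Big(\sum_qw_q\|\bar PU_qP\psi\|^2\Big)^{1/2}.$$

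Writing $P\psi=\psi-\bar P\psi$ in the last term, we obtain

$$\sum_{f\,\rm out}\|Q_f\psi\|^2\le8\|\bar P\psi\|^2+2\sum_qw_q\|\bar PU_q\psi\|^2.$$

The same bound holds with $Q_f^\dagger$ and $U_q^\dagger$.

The state $U_pe$ has a Poisson distribution of quanta with mean $p^2/2$. The exponential Markov inequality gives $\|\bar PU_pe\|^2\le(3/4)^Le^{p^2/6}$. Use $|\mathbf q-\mathbf q'|^2\le2q^2+2q'^2$ and put $A=\int d^2q\,w\,e^{q^2/3}$. The two sums in Eq. (15) are then at most $2A(3/4)^L$ and $(8A+2A^2)(3/4)^L$.

By Appendix A, $A\le3^{3/2}$, so $10A+2A^2<106$. Chebyshev's inequality for $Z$ now yields Eq. (14).

### D. The tail

Define

$$\kappa=\int d^2q\,w(q)\,e^{-q^2/2}. \tag{16}$$

We show that

$$\lim_{n\to\infty}(m_n/n!)^{1/n}=\kappa/\beta. \tag{17}$$

*Lower bound.* We have $\langle e|Q|e\rangle=\sqrt\kappa\,b$ for a normalized mode $b$. Use a Fock basis that includes this mode. If the electron is in $e$ and $b$ holds $k$ quanta, then $\langle X\rangle\ge\kappa\langle bb^\dagger\rangle=\kappa(k+1)$. Jensen's inequality and comparison of the sum with an integral give

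$$m_n\ge\kappa^n(1-\nu^2)\sum_{k\ge0}e^{-\beta k}(k+1)^n\ge(1-\nu^2)\,\kappa^n\,n!\,\beta^{-n-1}.$$

*Upper bound.* We approximate $Q$ by an average of operators that each involve few modes. Let $P^a=U_aP_LU_a^\dagger$ and $d\tau=d^2a/2\pi L$. For any finite-rank $B$ one has $\int d^2a\,U_aBU_a^\dagger=2\pi\,\mathrm{tr}B$. Therefore

$$\int d\tau\,P^a=1,\qquad \int d\tau\,P^aU_qP^a=c(q)U_q,\qquad c(q)=L^{-1}\mathrm{tr}(P_LU_qP_LU_q^\dagger).$$

Equation (8) gives $0\le1-c(q)\le q\sqrt{2/L}$. Write

$$Q=Q^{(1)}+Q^{(2)},\qquad Q^{(1)}=\int d\tau\,Q^a,\qquad Q^a=P^aQP^a.$$

Because $Q_dQ_d^\dagger$ commutes with $\rho$, the quantity $[\mathrm{Tr}\,\rho(Q_dQ_d^\dagger)^n]^{1/2n}$ is the Schatten $2n$-norm of $\rho^{1/2n}Q_d$. The same is true for each of the two parts. Their moments thus obey

$$m_n^{1/2n}\le\big(m_n^{(1)}\big)^{1/2n}+\big(m_n^{(2)}\big)^{1/2n}. \tag{18}$$

The remainder $Q^{(2)}$ has weights $w_q[1-c(q)]^2$. As in Eq. (7),

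$$m_n^{(2)}\le n!\,\big[2(N+1)\overline{q^2}/L\big]^n,\qquad \overline{q^2}=\int d^2q\,w\,q^2.$$

The matrix elements of $Q^a$ involve at most $L^2$ orthonormal modes. Let $\hat n_a$ be their total occupation. The Cauchy–Schwarz inequality gives $\|Q^a(z)\|^2\le\kappa_L|z|^2$, where

$$\kappa_L=\max_{u,u'}\sum_qw_q|\langle u|U_q|u'\rangle|^2$$

and $u,u'$ are unit vectors in the range of $P_L$. Appendix A shows that $\kappa_L\le\kappa$ in the continuum limit. Antinormal ordering in these modes gives

$$Q^aQ^{a\dagger}\le\kappa_L\,P^a(\hat n_a+L^2).$$

Since $\int d\tau\,P^a=1$, Cauchy–Schwarz also gives $\|Q^{(1)\dagger}\phi\|^2\le\int d\tau\,\|Q^{a\dagger}\phi\|^2$. Let $\phi_i$ be common eigenvectors of $\rho$ and $Q^{(1)}_dQ_d^{(1)\dagger}$, the latter with eigenvalues $x_i$. The last two bounds and Jensen's inequality yield

$$x_i^n\le\kappa_L^n\int d\tau\,\langle\phi_i|P^a(\hat n_a+L^2)^n|\phi_i\rangle.$$

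For $0<\theta<\beta$, the thermal average of $e^{\theta(\hat n_a+L^2)}$ is at most

$$D=\Big[\frac{e^\theta(1-\nu^2)}{1-\nu^2e^\theta}\Big]^{L^2}.$$

Sum over $i$ with weights $\rho_i/d$ and use $\int d\tau\,\mathrm{tr}(P_dP^a)=d$. This gives $m_n^{(1)}\le D\,n!\,(\kappa_L/\theta)^n$.

Take the continuum limit at fixed $n$ and $L$. Equation (18) then implies

$$\limsup_{n\to\infty}(m_n/n!)^{1/2n}\le(\kappa/\theta)^{1/2}+\big[2(N+1)\overline{q^2}/L\big]^{1/2}.$$

Letting $L\to\infty$ and $\theta\to\beta$ proves Eq. (17).

*From moments to the tail.* This last step is a standard Tauberian argument. Put $r=\kappa/\beta$. By Eq. (17), $\int e^{\vartheta x}d\mu<\infty$ for every $\vartheta<1/r$, which bounds the tail from above.

For the converse, fix $0<\eta<1$ and let $I=[(1-\eta)nr,(1+\eta)nr]$. If $\vartheta$ is close enough to $1/r$, then $x^ne^{-\vartheta x}\le(nr/e)^ne^{-c_0n}$ outside $I$, for some $c_0>0$. Since $m_n=(nr/e)^ne^{o(n)}$, the interval $I$ supplies at least half of $m_n$ for large $n$. Hence $\mu(I)\ge e^{-n+o(n)}(1+\eta)^{-n}$. Letting $\eta\to0$, we conclude that

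$$\lim_{x\to\infty}x^{-1}\ln\mu([x,\infty))=-\beta/\kappa. \tag{19}$$

## VI. Results

**The elastic peak and the wings.** Equations (5) and (9) give, for all $T$, $\Delta$ and $\gamma$,

$$G_0=\frac{1-\nu^2}{\zeta}+\nu^2(\zeta-\Delta)S,\qquad G_1=\zeta S,\qquad S=\int\frac{d\mu(x)}{\zeta(\zeta-\Delta)-g^2x}. \tag{20}$$

By Eq. (13), the second term of $G_0$ adds no weight at $\xi=0$. The elastic peak is therefore unshifted, has the bare width $\gamma$, and has weight exactly $1-e^{-\hbar\omega_0/k_BT}$. This holds for every detuning and well profile.

From here on we set $\Delta=0$. Then

$$T_0(\xi)=(1-\nu^2)\,\frac{\gamma_e\gamma_c}{\xi^2+\gamma^2/4}+\nu^2\,T_1(\xi). \tag{21}$$

The absorption wings and the emission spectrum have *the same shape* at the same temperature. Their intrinsic shape is the symmetric distribution of $\xi=\pm g\sqrt x$, with $x$ distributed according to $\mu$.

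**Low temperature.** In Eq. (14) take $\delta=(3/4)^{L/2}$ and $L=\lfloor\eta/\nu\rfloor$, where $\nu\le\eta<1$. All but a fraction $\eta^2+106N(N+1)$ of the intrinsic wing weight then lies in the windows

$$\big||\xi|-g\big|\le1.2\,g\,\exp\!\big(-0.14\,\eta\,e^{\hbar\omega_0/2k_BT}\big). \tag{22}$$

The wings are thus two lines whose width vanishes faster than any power of $N$.

The variance $N(N+1)$ of $x$ comes from rare satellites. By Eq. (11), these lie at

$$\xi=\pm g\sqrt{1+\lambda_j}, \tag{23}$$

and each has weight $\tfrac12\nu^4[1+o(1)]$ in the absorption spectrum, counted with multiplicity. In the wide-well limit, Appendix B gives all the eigenvalues:

$$\lambda_{jk}=(-1)^k\varphi^{-(j+k+1)},\qquad j,k=0,1,2,\dots,\qquad \varphi=\frac{1+\sqrt5}{2}. \tag{24}$$

The satellites farthest from the doublet are then at $|\xi|/g\approx1.272$, $1.176$ and $0.786$.

**The tails.** By Eq. (19), at every $T>0$ the intrinsic weight beyond $|\xi|=E$ is

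$$\exp\Big[-\frac{\hbar\omega_0}{k_BT}\,\frac{E^2}{\kappa g^2}\,\big(1+o(1)\big)\Big],\qquad E\to\infty. \tag{25}$$

The constant $\kappa$ is given by Eq. (16). It equals $2^{-3/2}$ for a thin well and $1/2$ for a wide well, and lies between these values for any profile.

**High and intermediate temperatures.** Apply Eqs. (9) and (12) to $f(x)=[x/(N+1)-u]_+$, with $u\ge0$. Writing $C(u)=\int(x-u)_+\,d\mu_{\rm cl}$, we find at all temperatures

$$C(u+u/N)\le\int\Big(\frac{x}{N+1}-u\Big)_+d\mu\le C(u). \tag{26}$$

The two sides differ by at most $(u/N)\,\mu_{\rm cl}(x>u)\le1/N$, because $\mu_{\rm cl}$ has unit mean. On the scale $g\sqrt{N+1}$, the wings therefore converge to the density of states of two Landau levels coupled by a static Gaussian field. For a wide well this is the off-diagonal white-noise model of Hikami, Shirai and Wegner [14].

## VII. Remarks

The approximate Green's functions of BGC already have the central residue $1-\nu^2$. They also satisfy Eq. (21), although this is not noted in Ref. [6]. We have shown that both properties are exact. It follows that random phonon phases cannot make the absorption wings broader than the emission spectrum at the same temperature.

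The BGC line shape itself does not survive. Put $x=\zeta^2/g^2$ and $\ell=\zeta G_1-1$. At resonance their self-consistency condition reads

$$x=(N+1)\,\frac{1+\sqrt{1+4\nu^2\ell^2}}{2}\,\frac{(1+\nu^2\ell)(1+\ell)}{\ell}.$$

The physical solution is analytic at $x=\infty$, so its wings have bounded support, contrary to Eq. (25).

Moreover, with $v=1/(x-1)$, expansion of that solution in $N$ gives

$$(1+\ell)/x=v+N(v^2+v^3+v^4)+O(N^2).$$

Thus $M_2=M_3=N$ and $M_4=0$, up to $O(N^2)$. For small $N$ this violates the inequality $M_3^2\le M_2M_4$, which every positive distribution obeys. The missing contribution is the four-line skeleton diagram with vertex pairs $(1,4)$, $(2,7)$, $(3,6)$, $(5,8)$, equal to $N\,\mathrm{Tr}K^4$ at leading order. Equation (10) shows that infinitely many such diagrams contribute at first order in $N$.

We have not found a closed form for $\mu$ at intermediate temperatures. There, Eqs. (6) and (7) ensure that the Stieltjes continued fraction built from the moments converges to $S$ for every $\gamma>0$. Equation (22) is an upper bound on the width, and we do not claim that it is attained.

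All statements concern the resonant two-level model. In a real sample the lines are also broadened by $\gamma$, disorder, phonon dispersion and nonresonant vertices. The Lorentzian factor eventually masks the Gaussian tail. A nearly resonant third Landau level [15] would modify the satellites and the tails, but it does not couple to the level-0 states annihilated by $Q$ that form the elastic peak.

## Appendix A: Summation of electron–phonon matrix elements

For unit vectors $u,u'$,

$$\int d^2q\,w\,|\langle u|U_q|u'\rangle|^2=\langle u\otimes u'|V|u'\otimes u\rangle,\qquad V=\int d^2q\,w\,U_q\otimes U_q^\dagger.$$

The operator $V$ is diagonal in the relative angular momentum. Its eigenvalues are the pseudopotentials [11]

$$V_m=\int d^2q\,w(q)\,e^{-q^2/2}L_m(q^2),\qquad V_0=\kappa,$$

where $L_m$ is the Laguerre polynomial. It suffices to show that $|V_m|\le V_0$.

Put $t=q^2$ and let $\tilde f(q_z)$ be the Fourier transform of $|\chi|^2$. Then

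$$qF(q)=\frac1\pi\int dq_z\,|\tilde f(q_z)|^2\,\frac{t}{t+q_z^2},\qquad \frac{t}{t+y}=\int_0^\infty ds\,y\,e^{-ys}(1-e^{-st}).$$

Hence $V_m$ is a positive superposition, with weights independent of $m$, of the integrals

$$\int_0^\infty(1-e^{-st})\,e^{-t}L_m(t)\,dt=\delta_{m0}-\frac{s^m}{(1+s)^{m+1}}.$$

This equals $s/(1+s)$ for $m=0$, and is smaller in modulus for $m\ge1$. So $\|V\|=\kappa$. For fixed $L$ only finitely many matrix elements enter $\kappa_L$, and therefore $\kappa_L\le\kappa$ in the continuum limit.

The function $F$ is decreasing, while $qF$ is increasing. By Chebyshev's integral inequality, the $w$-average of any monotone function of $q$ lies between its thin-well and wide-well values. Elementary Gaussian integrals then give $2^{-3/2}\le\kappa\le1/2$ and $A\le3^{3/2}$.

## Appendix B: Eigenvalues of the kernel for a wide well

For $w=e^{-q^2/2}/2\pi$, the operator $K$ is the product of a rotation by $\pi/2$ and $K_1\otimes K_1$, where

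$$K_1(x,y)=(2\pi)^{-1/2}\exp\big(-x^2/4+ixy-y^2/4\big).$$

Mehler's formula for the Hermite functions $h_n$ is

$$\sum_nt^nh_n(x)h_n(y)=[\pi(1-t^2)]^{-1/2}\exp\frac{4txy-(1+t^2)(x^2+y^2)}{2(1-t^2)}.$$

Take $t=i/\varphi$ and multiply the coordinates by $(\sqrt5/2)^{1/2}$. This shows that $K_1$ is diagonal in the rescaled Hermite functions, with eigenvalues $i^n\varphi^{-n-1/2}$.

On the two-dimensional oscillator state with $j$ and $k$ circular quanta, $K_1\otimes K_1$ gives $i^{j+k}\varphi^{-(j+k+1)}$ and the rotation gives $i^{k-j}$. Their product is Eq. (24).

As a check, these eigenvalues give $\mathrm{Tr}K^2=1$ and $\mathrm{Tr}K^3=1/4$. The latter is the weight of the crossed three-line diagram, which Ref. [6] replaces by one.
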